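\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\od}{\overline{d}}

\begin{document}

\title[Proper homotopy types and boundary swapping]{A short proof of the proper homotopy and boundary swapping theorems for geometric group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Absolute retract, geometric action, proper homotopy equivalence, $\cZ$-structure, boundary swapping, shape}

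\begin{abstract}
Guilbault and Moran proved that proper metric absolute retracts (ARs) carrying geometric actions of quasi-isometric groups are proper homotopy equivalent, that a $\cZ$-boundary of one can be transferred to the other, and that the shape of a $\cZ$-boundary is a quasi-isometry invariant. We derive these theorems, and the equivariant form of the second, from one elementary proposition. It removes the discontinuities of a function in finitely many steps, each given by an explicit formula. The argument needs no nerves, homotopy extension theorem, $\cZ$-set criterion or ANR recognition theorem. It also shows that the first theorem holds for all contractible proper metric spaces.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are separable and metrizable, and $I=[0,1]$. We call a metric space \emph{proper} when its closed bounded subsets are compact. A locally compact space is an \emph{absolute retract} (AR) when it is a retract of every space that contains it as a closed subset. Only two textbook facts about ARs will be used \cite{Hu65}: they are contractible, and a continuous map from a closed subset of a space into an AR extends continuously over the whole space.

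In \cite{GuMo19}, Guilbault and Moran carried several basic results of geometric group theory over to geometric actions on arbitrary proper metric ARs, allowing both torsion and infinite dimension. The purpose of this paper is to give a simpler proof of their main theorems. We state the theorems first, and then explain what has been simplified and what has been borrowed.

The first theorem is classical for CW complexes (see \cite{Geo08}), and Ontaneda \cite{Ont05} treated a group acting on two CAT(0) spaces. For ARs it is \cite[Th.~1.1]{GuMo19}. Our proof uses only contractibility.

\begin{theorem}\label{T:phe}
Let $X$ and $Y$ be contractible proper metric spaces, for instance proper metric ARs, with geometric actions of quasi-isometric groups $G$ and $H$. Then there are continuous coarse equivalences $f:X\to Y$ and $g:Y\to X$, together with bounded, proper homotopies $gf\simeq\id_X$ and $fg\simeq\id_Y$. In particular, $X$ and $Y$ have the same proper homotopy type.
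\end{theorem}

\begin{corollary}\label{C:phe}
The same conclusion holds for any two contractible proper metric spaces on which one group acts geometrically.
\end{corollary}

The next two theorems concern the $\cZ$-structures of Bestvina \cite{Bes96}, in the generality introduced by Dranishnikov \cite{Dra06}, and the $E\cZ$-structures of Farrell and Lafont \cite{FaLa05}. Definitions are in \S\ref{S:structures}. Bestvina discovered boundary swapping for free actions on finite-dimensional ARs. The general statements are \cite[Ths.~1.3 and 1.4]{GuMo19}.

\begin{theorem}[Boundary swapping]\label{T:swap}
Let $(\oY,Z)$ be a $\cZ$-structure on $G$, and let $X$ be a proper metric AR with a geometric $G$-action. Then $X$ has a compactification $\oX=X\sqcup Z$ for which $(\oX,Z)$ is a $\cZ$-structure on $G$. If $(\oY,Z)$ is an $E\cZ$-structure, so is $(\oX,Z)$.
\end{theorem}

\begin{theorem}[Generalized boundary swapping]\label{T:genswap}
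Let $(\oY,Z)$ be a $\cZ$-structure on $H$, and let $X$ be a proper metric AR with a geometric action of a group $G$ quasi-isometric to $H$. Then $X$ has a compactification $\oX=X\sqcup Z$ for which $(\oX,Z)$ is a $\cZ$-structure on $G$.
\end{theorem}

A group may have non-homeomorphic $\cZ$-boundaries \cite{CrKl00}. Uniqueness up to shape appears for certain torsion-free groups in \cite{Bes96}, for visual boundaries of CAT(0) groups in \cite{Ont05}, and in general in \cite[Th.~1.5]{GuMo19}.

\begin{theorem}\label{T:shape}
Any $\cZ$-boundaries of two quasi-isometric groups are shape equivalent.
\end{theorem}

\begin{corollary}\label{C:shape}
All $\cZ$-boundaries of a given group have the same shape.
\end{corollary}

The proof in \cite{GuMo19} begins by approximating coarse maps with continuous ones. It uses the second derived subdivision of a nerve to cut the domain into finitely many discrete families of closed sets, and extends over these by the homotopy extension theorem for ANRs (absolute neighborhood retracts). To swap a boundary, it extends a homotopy equivalence, its inverse and a homotopy over the compactifications. It then applies a generalization of a $\cZ$-set criterion of Ferry \cite{Fer00}, followed by Hanner's theorem \cite{Han51} to recognize an AR. Boundary swapping has since been adapted to other settings \cite{EnWu,FLW,GuMo20,GHP}, but we know of no shorter treatment of the theorems above.

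Two observations simplify the argument.

\begin{enumerate}
\item \emph{Continuous approximation requires no extension theorem.} We start from the discontinuous function itself and push its values along contractions of balls, for a time set by a cutoff function. This never creates a discontinuity, and it removes all discontinuities in the interior of the set where the cutoff equals $1$. Finitely many pushes give a continuous map (Proposition \ref{P:main}).

\item \emph{The $\cZ$-set property and the AR property both ask for a retraction onto $\oX$}, from $\oX\times I$ in one case and from an arbitrary ambient space in the other. The same proposition produces both retractions directly (Claim 2 in \S\ref{S:swap}). Neither Ferry's criterion nor Hanner's theorem is needed.
\end{enumerate}

Much of the framework is inherited. From \cite{GuMo19} we keep the reduction to uniformly contractible spaces of finite macroscopic dimension, the induction over finitely many disjoint families, and the pulled-back compactification, whose origins are in \cite{Bes96,Fer00}. Lemma \ref{L:color} is a device of Milnor (see \cite[\S5]{MiSt74}). Gluing by means of contractions and cutoff functions is in the spirit of Dold's section extension theorem \cite{Dol63}; compare also \cite{Usp98}. The deduction of Theorem \ref{T:shape} from Theorem \ref{T:phe} is not new. It is essentially the easier half of Chapman's complement theorem \cite{Cha72}, carried out with open neighborhoods as in \cite{Ont05}. That way of avoiding Hilbert cube manifolds is also pointed out in \cite[\S8]{GuMo19}. The background lemmas of \S\S\ref{S:Z}, \ref{S:coarse} and \ref{S:structures} are known, and we prove them here so that nothing depends on \cite{GuMo19}.

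\section{$\cZ$-sets and controlled compactifications}\label{S:Z}

Let $Y$ be a proper metric space. A \emph{$\cZ$-compactification} of $Y$ is a compact Hausdorff space $\oY=Y\sqcup Z$, containing $Y$ as an open subspace, that admits a homotopy $h:\oY\times I\to\oY$ with $h_0=\id$ and $h_t(\oY)\subseteq Y$ for all $t>0$. One says that $Z$ is a \emph{$\cZ$-set} in $\oY$, and we call $h$ a \emph{$\cZ$-set homotopy}. Density of $Y$ is automatic. So is metrizability of $\oY$, since $y\mapsto(h_{1/i}(y))_{i\geq1}$ is a continuous injection into $Y^{\mathbb N}$.

We write $d$ for the given metric on $Y$ and $\od$ for a metric on $\oY$. The notation $y_i\to\infty$ means that the sequence eventually leaves every compact subset of $Y$. The distance to the empty set is $\infty$.

\begin{lemma}\label{L:he}
If $\oY$ is a $\cZ$-compactification of $Y$ and $C\subseteq Y$ is compact, possibly empty, then the inclusion $Y-C\hookrightarrow\oY-C$ is a homotopy equivalence.
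\end{lemma}

\begin{proof}
Give $\oY\times I$ the sum metric, and put $\tau(y)=\frac12\min\{1,\dist((y,0),h^{-1}(C))\}$. This function is continuous, and positive on $\oY-C$. The homotopy $(y,t)\mapsto h(y,t\tau(y))$ starts at the identity, preserves both $\oY-C$ and $Y-C$, and at time $1$ carries the former into the latter.
\end{proof}

\begin{definition}[{\cite{GuMo19}}]
A $\cZ$-compactification $\oY$ is \emph{controlled} if, given $R>0$ and an open cover of $\oY$, each set of $d$-diameter less than $R$ that misses a suitable compact set $C\subseteq Y$ lies in a member of the cover.
\end{definition}

\begin{lemma}\label{L:control}
A $\cZ$-compactification $\oY=Y\sqcup Z$ is controlled if and only if either of the following holds for all sequences $(y_i)$, $(y_i')$ in $Y$ with $\sup_i d(y_i,y_i')<\infty$.
\begin{enumerate}
\item[(C)] If $y_i\to z\in Z$, then $y_i'\to z$.
\item[(C$'$)] If $y_i\to\infty$, then $\od(y_i,y_i')\to0$.
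\end{enumerate}
\end{lemma}

\begin{proof}
By the Lebesgue number lemma, control means that for all $R,\varepsilon>0$ there is a compact $C\subseteq Y$ such that $\od(y,y')<\varepsilon$ whenever $y,y'\in Y-C$ and $d(y,y')<R$. Since $Y$ is proper, this is (C$'$). Clearly (C$'$) implies (C). For the converse, note that when $y_i\to\infty$, every subsequence has a further subsequence converging to a point of $Z$.
\end{proof}

\section{Background from coarse geometry}\label{S:coarse}

Functions are not assumed to be continuous, but homotopies and retractions are. Two functions $f,f'$ into a metric space are \emph{boundedly close}, written $f\sim f'$, if $\sup_x d(f(x),f'(x))<\infty$. A function $f$ between metric spaces is \emph{large-scale uniform} if for each $R$ there is an $S$ such that $d(x,x')<R$ implies $d(f(x),f(x'))<S$. This property depends only on the $\sim$-class of $f$. The relation $\sim$ is preserved by composing on the right with any function, and on the left with a large-scale uniform one.

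A large-scale uniform $f:X\to Y$ is a \emph{coarse equivalence} if it has a \emph{coarse inverse}, that is, a large-scale uniform $g:Y\to X$ with $gf\sim\id_X$ and $fg\sim\id_Y$. Quasi-isometries are examples. If $B\subseteq Y$ is bounded, then so is $f^{-1}(B)$, which lies in a bounded neighborhood of $g(B)$. Hence a continuous coarse equivalence of proper metric spaces is a proper map. A homotopy is \emph{bounded} if its tracks have uniformly bounded diameters. On a proper metric space, a bounded homotopy starting at the identity is proper, because preimages of compact sets are closed and bounded.

\begin{definition}
A metric space $X$ is \emph{uniformly contractible} if for each $R$ there is an $S$ such that, for every $x\in X$, the inclusion of open balls $B(x,R)\hookrightarrow B(x,S)$ is null-homotopic. It has \emph{finite macroscopic dimension} if, for some $n$, it has an open cover of order at most $n$ whose members have uniformly bounded diameters. Here \emph{order at most $n$} means that no point lies in more than $n$ members.
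\end{definition}

An action of $G$ on $X$ by isometries is \emph{geometric} if the translates of some compact set cover $X$, and $\{\gamma\in G\mid\gamma K\cap K\neq\varnothing\}$ is finite for every compact $K$. The last assertion of the next lemma is the coarse \v Svarc--Milnor lemma \cite{BDM07}.

\begin{lemma}\label{L:action}
Let $G$ act geometrically on a contractible proper metric space $X$, and let $x_0\in X$. Then $X$ is uniformly contractible and has finite macroscopic dimension. Moreover, $G$ is finitely generated, and for a word metric on $G$ the orbit map $\alpha(\gamma)=\gamma x_0$ is a coarse equivalence.
\end{lemma}

\begin{proof}
Choose $B=B(x_0,T)$ with $GB=X$, and a function $\alpha':X\to G$ with $x\in\alpha'(x)B$ for all $x$. The set $\Sigma=\{\gamma\mid\gamma B\cap B\neq\varnothing\}$ is finite, and the cover $\{\gamma B\}$ has order at most $|\Sigma|$. Given $R$, a contraction of $X$ keeps the relatively compact set $B(x_0,R+T)$ inside some $B(x_0,S)$. Translating by $\alpha'(x)$ shows that $B(x,R)$ contracts in $B(x,S+T)$.

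If $G_0=\langle\Sigma\rangle$, then $G_0B$ and $(G-G_0)B$ are disjoint open sets covering the connected space $X$, so $G=G_0$. We have $d(\alpha(\gamma),\alpha(\delta))=d(x_0,\gamma^{-1}\delta x_0)$, and a set $F\subseteq G$ is finite exactly when $Fx_0$ is bounded. So a family of pairs in $G$ has bounded distances if and only if its image under $\alpha$ does. Since $\alpha\alpha'\sim\id_X$, it follows that $\alpha$ and $\alpha'$ are large-scale uniform and that $\alpha'\alpha\sim\id_G$.
\end{proof}

\section{Removing discontinuities, and proper homotopy types}\label{S:main}

Everything else rests on Proposition \ref{P:main} below. We first sort a cover into disjoint families.

\begin{lemma}\label{L:color}
An open cover $\mathcal U$ of a space $P$ of order at most $n$ has an open refinement $\mathcal V_1\cup\dots\cup\mathcal V_n$ in which each $\mathcal V_k$ consists of pairwise disjoint sets.
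\end{lemma}

\begin{proof}
Fix a metric on $P$ and put $\lambda_U(p)=\min\{1,\dist(p,P-U)\}$. Let $\mathcal V_k$ consist of the sets
\[
V_\sigma=\Big\{p\in P\ \Big|\ \min_{U\in\sigma}\lambda_U(p)>\sup_{U\in\mathcal U-\sigma}\lambda_U(p)\Big\},\qquad\sigma\subseteq\mathcal U,\ |\sigma|=k,
\]
where $\sup\varnothing=0$. Both sides of the inequality are $1$-Lipschitz in $p$, so $V_\sigma$ is open. It lies in each member of $\sigma$. Every point $p$ belongs to $V_\sigma$ for $\sigma=\{U\mid p\in U\}$. If $\sigma\neq\sigma'$ have equal size, pick $U\in\sigma-\sigma'$ and $U'\in\sigma'-\sigma$. Then $\lambda_U>\lambda_{U'}$ on $V_\sigma$, while $\lambda_U<\lambda_{U'}$ on $V_{\sigma'}$.
\end{proof}

\begin{proposition}\label{P:main}
Let $v:P\to M$ be continuous and $g:M\to X$ large-scale uniform, where $M$ has finite macroscopic dimension and $X$ is uniformly contractible. Let $A\subseteq P$ be closed, and let $w$ be a continuous map from a neighborhood of $A$ into $X$ with $w|_A\sim gv|_A$. Then there is a continuous map $\psi:P\to X$ with $\psi\sim gv$ and $\psi|_A=w|_A$.
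\end{proposition}

\begin{proof}
Write $\phi=gv$. Pulling back a cover of $M$ by $v$ gives an open cover $\mathcal U$ of $P$, of order at most $n$, say, with $\diam\phi(U)\leq D$ for some $D$ and all $U\in\mathcal U$. Enlarge $D$ so that $w$ is within $D$ of $\phi$ on $A$.

Each $a\in A$ has an open neighborhood that lies in a member of $\mathcal U$ and is mapped by $w$ into $B(w(a),1)$. On the union $W_0$ of these neighborhoods, $w$ is within $2D+1$ of $\phi$. Let $\phi_0$ equal $w$ on $W_0$ and $\phi$ elsewhere. Then $\phi_0\sim\phi$, and $\phi_0$ is continuous at every point of $W_0$.

Take $\mathcal V_1,\dots,\mathcal V_n$ from Lemma \ref{L:color}, delete $A$ from each of their members, and let $W_k=\bigcup\mathcal V_k$. Then $W_0,\dots,W_n$ is an open cover of $P$. Choose a partition of unity $\mu_0,\dots,\mu_n$ with closed supports $\supp\mu_k\subseteq W_k$, and put $\theta_k=\min\{1,(n+1)\mu_k\}$. At a point $p\notin W_0$ we have $\mu_k(p)\geq1/n$ for some $k\geq1$, and then $\theta_k=1$ on a neighborhood of $p$.

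We now define $\phi_1,\dots,\phi_n$, all boundedly close to $\phi$. Since $\phi_{k-1}\sim\phi$, there is an $R$ such that each $\phi_{k-1}(V)$, $V\in\mathcal V_k$, lies in a ball $B_V$ of radius $R$. Choose homotopies $c_V:B_V\times I\to X$ from the inclusion to a constant map, with images in balls of one radius $S$. Set
\begin{equation}\label{E:push}
\phi_k(p)=\begin{cases}
c_V\big(\phi_{k-1}(p),\theta_k(p)\big)&\text{if }p\in V\in\mathcal V_k,\\
\phi_{k-1}(p)&\text{if }p\notin W_k.
\end{cases}
\end{equation}
Then $\phi_k$ is within $2S$ of $\phi_{k-1}$, and agrees with it on $A$. It has two further properties.
\begin{enumerate}
\item \emph{$\phi_k$ is continuous at every point where $\phi_{k-1}$ is.} On each open set $V\in\mathcal V_k$ this is clear from \eqref{E:push}. On the open set $P-\supp\theta_k$ the two functions coincide. These open sets cover $P$.
\item \emph{If $\theta_k=1$ near $p$, then $\phi_k$ is continuous at $p$.} Indeed, $p$ lies in some $V\in\mathcal V_k$, and near $p$ the function $\phi_k$ takes only the constant value of $c_V(\,\cdot\,,1)$.
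\end{enumerate}
Each point of $P$ lies in $W_0$ or satisfies the hypothesis of (2) for some $k\geq1$. By (1), $\psi=\phi_n$ is continuous everywhere.
\end{proof}

\begin{corollary}\label{C:approx}
Let $X$ and $Y$ be uniformly contractible proper metric spaces of finite macroscopic dimension. Every coarse equivalence $X\to Y$ is boundedly close to a continuous one, $f$. This $f$ has a continuous coarse inverse $g$, and there are bounded, proper homotopies $gf\simeq\id_X$ and $fg\simeq\id_Y$.
\end{corollary}

\begin{proof}
To obtain $f$ and $g$, apply Proposition \ref{P:main}, with $v=\id$ and $A=\varnothing$, to the given equivalence and to a coarse inverse. Next apply it to the composition $X\times I\xrightarrow{\mathrm{pr}}X\xrightarrow{\id}X$, with $A=X\times\{0,1\}$ and
\[
w(x,t)=x\ \text{ for }t<\tfrac12,\qquad w(x,t)=gf(x)\ \text{ for }t>\tfrac12.
\]
The result is a homotopy from $\id_X$ to $gf$ that is boundedly close to the projection. It is therefore bounded and proper. The argument for $fg$ is the same.
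\end{proof}

\begin{proof}[Proof of Theorem \ref{T:phe} and Corollary \ref{C:phe}]
By Lemma \ref{L:action}, $X$ and $Y$ are coarsely equivalent to their groups, hence to each other, and they satisfy the hypotheses of Corollary \ref{C:approx}.
\end{proof}

\section{$\cZ$-structures on groups}\label{S:structures}

\begin{definition}[{\cite{Bes96,Dra06,FaLa05}}]
Let $G$ act geometrically on a proper metric space $X$, and let $\oX=X\sqcup Z$ be a $\cZ$-compactification. The pair $(\oX,Z)$ is a \emph{$\cZ$-structure} on $G$, with \emph{$\cZ$-boundary} $Z$, if
\begin{enumerate}
\item $\oX$ is an AR, and
\item (\emph{nullity}) given a compact $K\subseteq X$ and an open cover of $\oX$, only finitely many translates $\gamma K$ fail to lie in a member of the cover.
\end{enumerate}
It is an \emph{$E\cZ$-structure} if the action also extends to an action by homeomorphisms of $\oX$.
\end{definition}

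In a $\cZ$-structure, $X$ is contractible by Lemma \ref{L:he} with $C=\varnothing$, so Lemma \ref{L:action} applies to it.

\begin{lemma}\label{L:null}
If $G$ acts geometrically on a proper metric space $X$, then a $\cZ$-compactification of $X$ satisfies nullity if and only if it is controlled.
\end{lemma}

\begin{proof}
By the Lebesgue number lemma and properness of the action, nullity says that for each compact $K$ and $\varepsilon>0$, only finitely many $\gamma\in G$ have $\diam_{\od}\gamma K\geq\varepsilon$.

Assume this, and let $x_i\to\infty$ with $d(x_i,x_i')$ bounded. By cocompactness there are a closed ball $K$ and elements $\gamma_i$ with $x_i,x_i'\in\gamma_iK$. No element occurs infinitely often among the $\gamma_i$, so $\od(x_i,x_i')\to0$. This is (C$'$).

If nullity fails, there are a compact $K$, distinct $\gamma_i$, and points $x_i,x_i'\in\gamma_iK$ with $\od(x_i,x_i')\geq\varepsilon>0$. Then $d(x_i,x_i')\leq\diam K$, and $x_i\to\infty$ because the action is proper. So (C$'$) fails.
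\end{proof}

\section{Swapping boundaries}\label{S:swap}

As in \cite{GuMo19}, the swapping theorems come from a statement in which no group appears.

\begin{theorem}\label{T:general}
Let $X$ and $Y$ be uniformly contractible proper metric spaces of finite macroscopic dimension, $f:X\to Y$ a coarse equivalence, and $\oY=Y\sqcup Z$ a controlled $\cZ$-compactification. Then $X$ has a controlled $\cZ$-compactification $\oX=X\sqcup Z$ such that, for sequences $(x_i)$ in $X$ and points $z\in Z$,
\begin{equation}\label{E:conv}
x_i\to z\ \text{ in }\oX\quad\Longleftrightarrow\quad f(x_i)\to z\ \text{ in }\oY.
\end{equation}
If $f$ is continuous, so is $\overline f=f\cup\id_Z:\oX\to\oY$. If $X$ and $\oY$ are ARs, so is $\oX$.
\end{theorem}

\begin{proof}
By (C), the right side of \eqref{E:conv} depends only on the $\sim$-class of $f$. By Corollary \ref{C:approx} we may therefore assume that $f$ is continuous, hence proper. Let $g$ be a coarse inverse. With $X^+=X\cup\{\infty\}$ the one-point compactification, put
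\[
\oX=\{(x,f(x))\mid x\in X\}\ \cup\ (\{\infty\}\times Z)\ \subseteq\ X^+\times\oY.
\]
This set is closed because $f$ is continuous and proper, so it is compact and metrizable. Identify $X$ with the first piece, which is open in $\oX$, and $Z$ with the second. Projection to $\oY$ is the continuous map $\overline f$.\medskip

\noindent\textbf{Claim 1.} \emph{The space $\oX$ satisfies \eqref{E:conv} and \textup{(C)}.}\medskip

If $f(x_i)\to z\in Z$, then $x_i\to\infty$, since $f$ takes compact sets to compact subsets of $Y$. So $x_i\to z$. The converse follows from continuity of $\overline f$. Now let $x_i\to z$ with $d(x_i,x_i')$ bounded. Then $f(x_i)\to z$ and $d(f(x_i),f(x_i'))$ is bounded. Condition (C) for $\oY$ gives $f(x_i')\to z$, so $x_i'\to z$.\medskip

\noindent\textbf{Claim 2.} \emph{Let $P$ contain $\oX$ as a closed subset. Suppose that}
\begin{enumerate}
\item[(i)] \emph{$\overline f$ extends to a continuous map $F:P\to\oY$, and}
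\item[(ii)] \emph{there is a retraction $w$ onto $X$ from a neighborhood of $X$ in $P-Z$.}
\end{enumerate}
\emph{Then there is a retraction $r:P\to\oX$ with $r(P-Z)\subseteq X$.}\medskip

Fix a metric on $P$ and a $\cZ$-set homotopy $h$ for $\oY$, and put
\[
v(p)=h\big(F(p),\min\{1,\dist(p,\oX)\}\big).
\]
Then $v$ is a continuous extension of $\overline f$ with $v(P-Z)\subseteq Y$. The set $X$ is closed in $P-Z$, and on it $w=\id_X\sim gf=gv$. Proposition \ref{P:main}, applied to $P-Z\xrightarrow{v}Y\xrightarrow{g}X$ with $A=X$, gives a retraction $r:P-Z\to X$ with $r\sim gv$. Thus $fr\sim fgv\sim v$ on $P-Z$.

Extend $r$ by the identity on $Z$. Since $P-Z$ is open and $r|_Z$ is continuous, it remains only to consider a sequence $p_i\in P-Z$ converging to some $z\in Z$. We have $v(p_i)\to z$. Hence $fr(p_i)\to z$ by (C) for $\oY$, and $r(p_i)\to z$ by \eqref{E:conv}. This proves Claim 2.\medskip

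Take $P=\oX\times I$, with $\oX$ identified with $\oX\times\{0\}$. For (i) use $F(x,t)=\overline f(x)$, and for (ii) use the projection $X\times I\to X$. The resulting retraction is a $\cZ$-set homotopy. So $\oX$ is a $\cZ$-compactification, and it is controlled by Claim 1.

Finally, suppose that $X$ and $\oY$ are ARs, and let $P$ be any space containing $\oX$ as a closed subset. Then (i) holds because $\oY$ is an AR, and (ii) holds because the AR $X$ is closed in $P-Z$. So $\oX$ is a retract of $P$, as required.
\end{proof}

\begin{remark}
Theorem \ref{T:general} contains \cite[Th.~7.1]{GuMo19}. That theorem is stated with no ANR hypothesis, although its proof uses \cite[Cor.~5.4]{GuMo19}, which has one. The argument above shows that the statement is correct as printed.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:genswap}]
Let $Y=\oY-Z$. By Lemma \ref{L:action}, $X$ and $Y$ are coarsely equivalent, uniformly contractible, and of finite macroscopic dimension. By Lemma \ref{L:null}, $\oY$ is controlled. Theorem \ref{T:general} gives a controlled $\cZ$-compactification $\oX=X\sqcup Z$ that is an AR, and Lemma \ref{L:null} gives nullity.
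\end{proof}

\begin{proof}[Proof of Theorem \ref{T:swap}]
Let $\alpha:G\to X$ and $\beta:G\to Y$ be orbit maps, and let $\alpha'$ be a coarse inverse of $\alpha$. Run the preceding proof with $f=\beta\alpha'$. This gives the $\cZ$-structure $(\oX,Z)$.

Suppose that the action on $Y$ extends to $\oY$, and fix $\gamma\in G$. The orbit maps are equivariant and $f\alpha\sim\beta$, so
\[
f\gamma\alpha=f\alpha\gamma\sim\beta\gamma=\gamma\beta\sim\gamma f\alpha.
\]
Composing on the right with $\alpha'$ gives $f\gamma\sim\gamma f$. Let $G$ act on $\oX$ by the given actions on $X$ and on $Z\subseteq\oY$. If $x_i\in X$ and $x_i\to z\in Z$, then $f(x_i)\to z$, so $\gamma f(x_i)\to\gamma z$. By (C), $f(\gamma x_i)\to\gamma z$, and by \eqref{E:conv}, $\gamma x_i\to\gamma z$. Thus every $\gamma$ is continuous on $\oX$, and $G$ acts by homeomorphisms.
\end{proof}

\section{The shape of a $\cZ$-boundary}\label{S:shape}

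We use the standard description of shape by neighborhood systems \cite[Ch.~I, \S4]{MaSe82}. For a compact subset $Z$ of an AR, let $\mathcal N(Z)$ be the inverse system of its open neighborhoods, bonded by inclusions. Two compacta $Z_1$ and $Z_2$, each lying in an AR, are shape equivalent if and only if $\mathcal N(Z_1)$ and $\mathcal N(Z_2)$ are isomorphic in the pro-homotopy category.

\begin{proof}[Proof of Theorem \ref{T:shape} and Corollary \ref{C:shape}]
For a proper metric space $X$, let $\mathcal E(X)$ be the inverse system of the sets $X-C$, with $C$ compact, bonded by inclusions. A proper map $f:X\to Y$ functorially induces a morphism $\mathcal E(X)\to\mathcal E(Y)$ through its restrictions $X-f^{-1}(D)\to Y-D$. Properly homotopic maps induce the same morphism in the pro-homotopy category. Indeed, a proper homotopy $J$ maps $(X-C)\times I$ into $Y-D$, where $C$ is the projection to $X$ of the compact set $J^{-1}(D)$.

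Let $(\oX,Z_1)$ and $(\oY,Z_2)$ be $\cZ$-structures on quasi-isometric groups, or on the same group. The spaces $X$ and $Y$ are contractible, so they are proper homotopy equivalent by Theorem \ref{T:phe}. Hence $\mathcal E(X)\cong\mathcal E(Y)$.

The open neighborhoods of $Z_1$ in $\oX$ are exactly the sets $\oX-C$ with $C\subseteq X$ compact. The inclusions $X-C\hookrightarrow\oX-C$ commute with the bonding maps, and they are homotopy equivalences by Lemma \ref{L:he}. So $\mathcal E(X)\cong\mathcal N(Z_1)$, and likewise for $Y$. Therefore
\[
\mathcal N(Z_1)\cong\mathcal E(X)\cong\mathcal E(Y)\cong\mathcal N(Z_2).\qedhere
\]
\end{proof}

\end{document}
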